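\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\as}{\alpha_{\mathsf{start}}}
\newcommand{\at}{\alpha_{\mathsf{end}}}
\newcommand{\MM}{\textsc{Maxmin E$k$-SAT Reconfiguration}}
\newcommand{\Gap}[2]{\textsc{Gap$_{1,#1}$ #2-SAT Reconfiguration}}

\title{An NP-complete Phase in Approximating\\ E$k$-SAT Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MM{} asks us to connect two satisfying assignments of an E$k$-CNF formula by single-variable flips, so that the worst assignment on the way satisfies as many clauses as possible. Hirahara and Ohsaka (2025) showed that its approximation threshold is $1-\Theta(\frac1k)$, and that a $(1-\frac1{10k})$-factor approximation is $\PSPACE$-hard for large $k$. We prove that this problem has two different hardness thresholds unless $\NP=\PSPACE$.

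Write the approximation factor as $1-\frac1{k+c}$, where $c$ is fixed and $k$ is large. For every $c<\frac{32}3$, every instance has a reconfiguration sequence of linear length that attains this factor. The gap problem is $\NP$-complete for $7<c<\frac{32}3$ and $\PSPACE$-complete for $c$ above a universal constant. It leaves $\NP$ at a sharp value of $c$ that does not depend on $k$. Moreover, $c=\frac{32}3$ is the exact point at which the number of clusters of satisfying assignments becomes unbounded. Our main tool says that any large enough constant number of satisfying assignments of a bounded-width CNF formula includes two that are connected through assignments of value $\frac{29}{32}-\varepsilon$. The constant $\frac{29}{32}$ is optimal.
\end{abstract}

\section{Introduction}

An \emph{E$k$-CNF formula} has exactly $k$ literals in each clause. A \emph{reconfiguration sequence} is a sequence of assignments in which each step flips one variable. \textsc{E$k$-SAT Reconfiguration} asks whether two given satisfying assignments are joined by such a sequence of satisfying assignments. It is $\PSPACE$-complete for every $k\ge3$, and its shortest solutions can be exponentially long \cite{GKMP09}.

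This paper concerns the approximate version of the problem \cite{IDH11}. The \emph{value} of an assignment is the fraction of clauses that it satisfies. The value of a sequence is the least value of its members.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\MM}\\
\textbf{Input:} & an E$k$-CNF formula $\varphi$ with satisfying assignments $\as$ and $\at$.\\
\textbf{Output:} & a reconfiguration sequence from $\as$ to $\at$.\\
\textbf{Goal:} & maximize the value of the sequence.
\end{tabular}}
\end{center}

\noindent
In the gap problem \Gap{s}{E$k$}, we must distinguish optimal value $1$ from optimal value less than $s$.

The best known bounds are due to Hirahara and Ohsaka \cite{HO25}. They gave a $(1-\frac1{k-1}-\frac1k)$-factor approximation algorithm, and they proved $\PSPACE$-hardness of a $(1-\frac{3-\varepsilon}{28k})$-factor approximation for large $k$. They also proved $\NP$-hardness for a slightly smaller factor. These results leave two questions. How far can $\PSPACE$-hardness be pushed? Does it extend all the way down to the best factor achievable in polynomial time, as it does for \textsc{Maxmin 2-CSP Reconfiguration} \cite{GKMRW25,HO26}?

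\subsection{Our Results}

We answer the second question negatively, assuming $\NP\ne\PSPACE$. We reduce the first to the value of a single constant that does not depend on $k$. The natural scale for both answers is $1-\frac1{k+c}$. Our main result shows that short sequences suffice up to $c=\frac{32}3$.

\begin{theorem}[informal; see Theorem~\ref{thm:short}]\label{intro:short}
Let $0<c<\frac{32}3$ and let $k$ be sufficiently large. Every instance of \MM{} over $n$ variables has a reconfiguration sequence of length $O_{k,c}(n)$ whose value is at least $1-\frac1{k+c}$ times the optimum. In particular, this factor can be achieved in polynomial time with an $\NP$ oracle.
\end{theorem}

\noindent
The theorem does not assume that the optimum is $1$. We complement it with the following hardness results.

\begin{theorem}[informal; see Theorems~\ref{thm:pspace} and~\ref{thm:np}]\label{intro:hard}
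There is a universal constant $c_0$ such that \Gap{1-\frac1{k+c}}{E$k$} is $\PSPACE$-hard for all $c>c_0$ and $k\ge3$. The same problem is $\NP$-hard for all $c>7$ and $k\ge4$.
\end{theorem}

\begin{corollary}\label{intro:phases}
For fixed $c$ and all sufficiently large $k$, \Gap{1-\frac1{k+c}}{E$k$} is
\begin{itemize}
\item $\NP$-complete if $7<c<\frac{32}3$, and
\item $\PSPACE$-complete if $c>c_0$.
\end{itemize}
\end{corollary}

\noindent
Hence the $\PSPACE$-hardness in Theorem~\ref{intro:hard} is optimal up to the additive constant $c_0$, and no polynomial-time algorithm can match the optimal $\PSPACE$-hardness factor, unless $\NP=\PSPACE$. Table~\ref{tab} compares these bounds with the earlier ones.

\begin{table}[t]
\centering
\caption{Approximation factors for \MM{} with large $k$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
& \cite{HO25} & this paper\\
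\midrule
in $\NP$ & $1-\frac1{k-1}-\frac1k$ (even in $\mathsf P$) & $1-\frac1{k+32/3-\varepsilon}$\\
$\NP$-hard & $1-\frac{1-\varepsilon}{8(k-3)}$ & $1-\frac1{k+7+\varepsilon}$\\
$\PSPACE$-hard & $1-\frac{3-\varepsilon}{28k}$ & $1-\frac1{k+c_0+\varepsilon}$\\
\bottomrule
\end{tabular}
\end{table}

We next show that the problem leaves $\NP$ at a sharp value of $c$.

\begin{theorem}[informal; see Theorem~\ref{thm:sharp}]\label{intro:sharp}
Assume $\NP\neq\PSPACE$. There is a constant $c^*\in[\frac{32}3,c_0]$ such that, for fixed $c$ and all sufficiently large $k$, \Gap{1-\frac1{k+c}}{E$k$} is in $\NP$ if $c<c^*$, and is not in $\NP$ if $c>c^*$.
\end{theorem}

\noindent
We do not determine the numerical value of $c^*$. We do determine the corresponding threshold for the geometry of the solution space. Say that two satisfying assignments lie in the same \emph{$s$-cluster} if they are joined by a sequence of value at least $s$.

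\begin{theorem}[informal; see Theorem~\ref{thm:clusters}]\label{intro:clusters}
For fixed $c$ and all sufficiently large $k$, the number of $(1-\frac1{k+c})$-clusters of an E$k$-CNF formula is bounded independently of the formula if $c<\frac{32}3$. It is unbounded if $c>\frac{32}3$. For E$3$-CNF formulas, the threshold is $s=\frac{29}{32}$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cnf} constructs short sequences for formulas of bounded width, and Section~\ref{sec:short} uses them to prove Theorem~\ref{intro:short}. Section~\ref{sec:hard} proves Theorem~\ref{intro:hard}. Section~\ref{sec:sharp} proves Theorems~\ref{intro:sharp} and~\ref{intro:clusters}.

\section{Proof Overview}\label{sec:overview}

Scale the clauses to have total weight $k+c$. The goal is then to keep the violated weight at most $1$. We show that a difficult instance spends weight about $k$ on locking $k$ variables. What remains is a formula of weight about $c$ whose clauses have arbitrary widths. In that formula, a short sequence needs to violate only about a $\frac3{32}$-fraction of the clauses. This is affordable when $c<\frac{32}3$.

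\subsection{Short Sequences of Value $\frac{29}{32}-\varepsilon$ (Section~\ref{sec:cnf})}

To shorten a long sequence, it suffices to find a shortcut between some two of any $N$ of its members, for a constant $N$. We draw two members $\sigma,\sigma'$ independently from a distribution $\mu$ and flip the variables on which they differ at random times. A clause can fail on the way only if $\sigma$ and $\sigma'$ make disjoint sets of its literals true.

Uniformly random flipping times are not good enough. The clause $x\vee y$, with $\mu$ uniform on $\{01,10\}$, would fail with probability $\frac18$ at the midpoint. We therefore let the times depend on the marginals of $\mu$ and on a third sample $\tau$. A Kraft-type inequality (Claim~\ref{clm:kraft}) reduces the analysis of a clause of any width to an inequality about two of its literals (Claim~\ref{clm:pair}). Both inequalities are tight when $\mu$ is uniform on the solutions of $x\oplus y\oplus z=1$, and this is the source of the constant $\frac3{32}$.

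\subsection{Locked Variables (Section~\ref{sec:short})}

Call an assignment free if it can quickly reach one that looks random. Any two free assignments are connected by a short sequence. A greedy argument shows that an assignment is free as soon as a constant fraction of the clauses have two true literals. We deduce that a satisfying assignment that is not free has at least $k$ frequently occurring variables, each of which costs almost $1$ to flip. An optimal sequence cannot flip any of them before it reaches a free assignment. Until then, the clauses responsible for these costs stay satisfied and can be ignored.

\subsection{Hardness (Section~\ref{sec:hard})}

The reductions build the same structure. We lock $k$ new variables by $k$ Horn clauses of weight $1$ each. We then use the locked variables to pad a hard formula of constant weight to width $k$. For $\NP$-hardness, one of the locks is replaced by an E$3$-CNF formula of weight about $8$, which must be nearly satisfied before that variable can be flipped.

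\subsection{Perspective and Open Problems}

Theorem~\ref{intro:clusters} shows that $\frac{32}3$ cannot be improved by looking for shortcuts in arbitrary sets of satisfying assignments. A better bound on $c^*$ would have to use the fact that the assignments lie on a common sequence. The value of $c^*$ remains open, as does the existence of an $\NP$-complete phase for small $k$.

We also leave open the exact polynomial-time threshold. The proof of Theorem~\ref{thm:np} works for clauses of any bounded width. So hardness of satisfiable \textsc{Max SAT} below $\frac78$ would lower the constant $7$. Without the satisfiability promise, such hardness was recently shown under the Unique Games Conjecture \cite{BHPZ26}.

\section{Related Work}\label{sec:related}

\subsection{Approximability of Reconfiguration Problems}

Ito et al.\ \cite{IDH11} proved the first $\NP$-hardness of approximation for SAT reconfiguration. $\PSPACE$-hardness within some constant factor follows from the Probabilistically Checkable Reconfiguration Proof theorem \cite{HO24,GKMRW25} and the reductions of Ohsaka \cite{Ohs23}.

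Two papers are closest to ours. The first is \cite{HO25}. From it we take the idea of routing through a random assignment, and the Horn clauses of its $\NP$-hardness proof, which builds on \cite{IDH11}. In the hard instances of \cite{HO25} for $\PSPACE$, every variable occurs in a vanishing fraction of the clauses. This is not so in ours, and Claim~\ref{clm:locks} shows that frequent variables are necessary at our scale.

The second is \cite{HO26}, where Hirahara and Ohsaka show that $2^{1-q}$ is the optimal $\PSPACE$-hardness factor for \textsc{Maxmin $q$-CSP Reconfiguration} over large alphabets. They prove membership in $\NP$ below this factor, under perfect completeness, by exhibiting polynomial-length sequences. This gives an $\NP$-complete phase for $q\ge4$. We follow the same plan of using short sequences as certificates. Applied to E$k$-CNF formulas, however, their bound gives only the factor $2^{1-k}-\varepsilon$.

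\subsection{Clusters, Conditioning, and Linearity Testing}

Clustering of satisfying assignments has mainly been studied for random formulas \cite{MMZ05}. Theorem~\ref{intro:clusters} is a worst-case statement about a relaxed notion of cluster. Its lower bound uses the linearity test of Blum, Luby, and Rubinfeld \cite{BLR93}, with a standard estimate on the rejection probability (see \cite{BCHKS96}). Lemma~\ref{lem:pin} is a version of the pinning lemma \cite{Mon08,BRS11,RT12}.

\section{Preliminaries}\label{sec:pre}

A formula is a multiset of clauses, and the literals of a clause are on distinct variables. In a \emph{$w$-CNF formula}, every clause has between $1$ and $w$ literals. We write $n$ for the number of variables and $\val_\varphi$ for the value of an assignment or a sequence. We write $\opt_\varphi(\alpha\leftrightsquigarrow\beta)$ for the largest value of a sequence from $\alpha$ to $\beta$.

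The \emph{length} of a sequence is its number of flips. A sequence is \emph{irredundant} if it flips each variable at most once. A literal that is true at both ends of an irredundant sequence is true throughout. For a set $T$ of variables, $\alpha^T$ is $\alpha$ with $T$ flipped, and $\alpha^x=\alpha^{\{x\}}$.

It is convenient to spread a total weight $W$ evenly over the clauses. We write $\wt(\mathcal R)$ for the weight of a set $\mathcal R$ of clauses. The \emph{cost} of $\alpha$ is the violated weight
\[
u(\alpha)=W\,(1-\val_\varphi(\alpha)),
\]
and the cost of a sequence is the largest cost of its members. Thus value at least $1-\frac1W$ means cost at most $1$.

\Gap{s}{$w$} is the gap problem for $w$-CNF formulas. A gap problem is in $\NP$ if some polynomial-time verifier accepts a certificate for every instance of optimum $1$, and accepts none for any instance of optimum less than $s$. All our gap problems are in $\PSPACE$, by Savitch's theorem. We use two known hardness results.

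\begin{theorem}[{\cite[Theorem 6.5]{Has01}}]\label{thm:hastad}
For every $\varepsilon>0$, it is $\NP$-hard to distinguish satisfiable E$3$-CNF formulas from those in which every assignment has value at most $\frac78+\varepsilon$.
\end{theorem}

\begin{theorem}[\cite{HO24,GKMRW25,Ohs23}]\label{thm:pcrp}
There is a rational $c_0>1$ such that \Gap{1-1/c_0}{E$3$} is $\PSPACE$-hard.
\end{theorem}

\section{Short Sequences of Value $\frac{29}{32}-\varepsilon$ for Bounded Width}\label{sec:cnf}

This section proves the following theorem.

\begin{theorem}\label{thm:cnf}
For every integer $w\ge1$ and real $\varepsilon>0$, there is an integer $N=N(w,\varepsilon)$ such that the following hold for every $w$-CNF formula $\varphi$ and every $\eta\ge0$. Let $s=\frac{29}{32}-2\eta-\varepsilon$.
\begin{enumerate}
\item[(a)] Among any $N$ distinct assignments of value at least $1-\eta$, some two are joined by an irredundant sequence of value at least $s$.
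\item[(b)] If two assignments are joined by a sequence of value at least $1-\eta$, then they are joined by a sequence of length at most $2Nn$ and value at least $s$.
\end{enumerate}
In particular, \Gap{s'}{$w$} is in $\NP$ for every $s'<\frac{29}{32}$.
\end{theorem}

\subsection{The Random Sequence}

Let $\mu$ be a distribution over assignments. For literals $\ell,\ell'$, let $p_\ell$ be the probability under $\mu$ that $\ell$ is true, and let $p_{\ell\ell'}$ be the probability that both are true. Given an assignment $\tau$, define
\[
q_\ell=\frac56\,p_\ell+\frac1{\sqrt3}\bigl(\tau(\ell)-p_\ell\bigr),
\qquad
h_\ell(t)=\begin{cases}
t\,q_\ell & \text{if } 0\le t\le1,\\
q_\ell+\frac{t-1}6 & \text{if } 1\le t\le2,\\
1-(3-t)\,q_{\bar\ell} & \text{if } 2\le t\le3.
\end{cases}
\]
Since $\frac1{\sqrt3}<\frac56$, we have $q_\ell\ge0$. We also have $q_\ell+q_{\bar\ell}=\frac56$. Hence $h_\ell$ is nondecreasing and $1$-Lipschitz, goes from $0$ to $1$, and satisfies
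\begin{equation}\label{eq:sym}
1-h_{\bar\ell}(t)=h_\ell(3-t).
\end{equation}

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Generating assignments $(\pi_t)_{0\le t\le3}$ from $\mu$}
\begin{enumerate}
\item Draw $\sigma,\sigma',\tau$ independently from $\mu$.
\item For each variable $x$, draw $U_x$ independently and uniformly from $(0,1]$.
\item Let $\ell\in\{x,\bar x\}$ be the literal that is true under $\sigma$. Set $\pi_t(x)=\sigma'(x)$ if $U_x\le h_\ell(t)$, and $\pi_t(x)=\sigma(x)$ otherwise.
\end{enumerate}}}
\end{center}

\noindent
Then $\pi_0=\sigma$ and $\pi_3=\sigma'$, and each variable changes at most once. Ordering the changes by time, with ties broken arbitrarily, gives an irredundant sequence. The first of our two lemmas controls a single clause at a single time.

\begin{lemma}\label{lem:clause}
For every distribution $\mu$, every clause $C$ of any width, and every $t\in[0,3]$,
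\[
\Pr[\pi_t\text{ violates }C]\le\frac3{32}+2\Pr_{\sigma\sim\mu}[\sigma\text{ violates }C].
\]
\end{lemma}

The second lemma supplies a distribution for which the fraction of violated clauses is concentrated. Let $\mu_C$ be the marginal of $\mu$ on the variables of $C$. Let $\mu_{C,C'}$ be the joint law of the restrictions to $C$ and $C'$.

\begin{lemma}\label{lem:pin}
For every $w$ and $\delta>0$, there is an integer $N$ with the following property. For every $w$-CNF formula, every set of $N$ assignments has a subset of size at least $2$ whose uniform distribution $\mu$ satisfies:
\begin{enumerate}
\item[(i)] every variable that occurs in at least a $\delta$-fraction of the clauses is constant under $\mu$;
\item[(ii)] $\E_{C,C'}\,d_{\mathrm{TV}}(\mu_{C,C'},\mu_C\times\mu_{C'})\le\delta$, where $C,C'$ are independent uniformly random clauses.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
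Let $J=\lceil6w/\varepsilon\rceil$ and $\delta=\varepsilon^2/(16J(w+3))$. Take $N$ from Lemma~\ref{lem:pin}.

We first prove (a). Apply Lemma~\ref{lem:pin} to the given assignments, and generate $(\pi_t)$ from the resulting $\mu$. Put $t_j=3j/J$. For $0\le j<J$, let $Y_{C,j}$ be the indicator that $\pi_{t_j}$ violates $C$ or that some variable of $C$ changes during $(t_j,t_{j+1}]$. Let $Y_j=\E_C\,Y_{C,j}$. The generated sequence has value at least $1-\max_jY_j$. By Lemma~\ref{lem:clause} and the Lipschitz property,
\[
\E\,Y_j\le\frac3{32}+2\eta+\frac{3w}J\le\frac3{32}+2\eta+\frac\varepsilon2 .
\]

The variable $Y_{C,j}$ depends only on the restrictions of $\sigma,\sigma',\tau$ to $C$, and on $U_x$ for those variables $x$ of $C$ that are not constant under $\mu$. By (i), two random clauses share such a variable with probability at most $w\delta$. If they share none, then
\[
\mathrm{Cov}(Y_{C,j},Y_{C',j})\le3\,d_{\mathrm{TV}}(\mu_{C,C'},\mu_C\times\mu_{C'}).
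\]
So (ii) gives $\mathrm{Var}\,Y_j\le(w+3)\delta$. By Chebyshev's inequality, the probability that some $Y_j$ exceeds its mean by more than $\varepsilon/2$ is at most $4J(w+3)\delta/\varepsilon^2=\frac14$. Also $\Pr[\sigma=\sigma']\le\frac12$. Some outcome avoids both events, which proves (a).

We now prove (b). Form a graph on the members of the given sequence, in which two members are adjacent if an irredundant sequence of value at least $s$ joins them. Consecutive members are adjacent, so the graph is connected. By (a), it has no independent set of size $N$. Alternate vertices of a shortest path are independent, so a shortest path has fewer than $2N$ edges. Each edge accounts for at most $n$ flips.
\end{proof}

It remains to prove the two lemmas.

\subsection{Proof of Lemma~\ref{lem:clause}}

Let $S(\sigma)$ be the set of literals of $C$ that are true under $\sigma$. Let $\mathcal D$ be the set of pairs $(\sigma,\sigma')$ in the support of $\mu\times\mu$ such that $S(\sigma)$ and $S(\sigma')$ are nonempty and disjoint. For such a pair, $\ell$ and $\ell'$ denote the first literals of $S(\sigma)$ and $S(\sigma')$, in a fixed order of $C$. Since $\sigma'$ falsifies $\ell$, we have $p_{\ell\ell'}\le p_\ell<1$, and likewise $p_{\ell'}<1$.

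\begin{claim}\label{clm:kraft}
It holds that
\[
\sum_{(\sigma,\sigma')\in\mathcal D}\frac{\mu(\sigma)\,\mu(\sigma')}{(1-p_{\ell\ell'})(1-p_\ell)}\le1 .
\]
\end{claim}

\begin{proof}
Let $\omega_1,\omega_2,\dots$ be independent samples from $\mu$. For $1\le i<j$, let $\mathcal E_{ij}$ be the event that:
\begin{itemize}
\item $(\omega_i,\omega_j)\in\mathcal D$, with first literals $\ell$ and $\ell'$;
\item $\omega_1,\dots,\omega_{i-1}$ make both $\ell$ and $\ell'$ true; and
\item $\omega_{i+1},\dots,\omega_{j-1}$ make $\ell$ true.
\end{itemize}
Then $\Pr[\mathcal E_{ij}]=\sum_{\mathcal D}\mu(\sigma)\mu(\sigma')\,p_{\ell\ell'}^{\,i-1}p_\ell^{\,j-i-1}$. Summing the two geometric series shows that $\sum_{i<j}\Pr[\mathcal E_{ij}]$ is the left-hand side of the claim.

It is therefore enough to show that the events are pairwise disjoint. Suppose that $\mathcal E_{ij}$ occurs. The sets $S(\omega_1),\dots,S(\omega_{j-1})$ all contain $\ell$, while $S(\omega_i)\cap S(\omega_j)=\emptyset$. So $j$ is the least index for which $S(\omega_1)\cap\dots\cap S(\omega_j)$ is empty. The sets $S(\omega_1),\dots,S(\omega_{i-1})$ all share $\ell'$ with $S(\omega_j)$. So $i$ is the least index for which $S(\omega_i)\cap S(\omega_j)$ is empty. Thus the samples determine $(i,j)$.
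\end{proof}

For any two literals $\ell,\ell'$, define
\[
\kappa_t(\ell,\ell')=\frac12\,\E_{\tau\sim\mu}\bigl[h_\ell(t)\,h_{\ell'}(3-t)+h_{\ell'}(t)\,h_\ell(3-t)\bigr].
\]

\begin{claim}\label{clm:pair}
Let $p=\frac12(p_\ell+p_{\ell'})$ and $b=p_{\ell\ell'}$. For every $t\in[0,3]$,
\[
(1-p)(1-b)\,\kappa_t(\ell,\ell')\le\frac3{32}.
\]
\end{claim}

\begin{proof}
Write $\kappa_t=\kappa_t(\ell,\ell')$. If $p>\frac{12}{13}$, the claim holds because $\kappa_t\le1$ and $\frac1{13}<\frac3{32}$. If $p=0$, then $q_\ell=q_{\ell'}=0$ and $\kappa_t\le\frac1{144}$. So assume $0<p\le\frac{12}{13}$. Since $\kappa_t=\kappa_{3-t}$, we may also assume $t\le2$.

Let $a=\frac56p$, which is the expectation of $\frac12(q_\ell+q_{\ell'})$. We have
\[
\E[q_\ell q_{\ell'}]=\frac{25}{36}p_\ell p_{\ell'}+\frac13(b-p_\ell p_{\ell'})\le\frac{13}{36}p^2+\frac b3 .
\]
For real $z$, define
\[
K(z)=\frac{13}{36}p^2+\frac z3+\frac a6+\frac1{144},
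\qquad
D(z)=\frac56a-\frac{13}{36}p^2-\frac z3 .
\]
Note that $a-D(z)\le K(z)$. We first show that
\begin{equation}\label{eq:poly}
(1-p)(1-z)K(z)\le\frac3{32}\qquad\text{for every real }z.
\end{equation}
Write $K(z)=\frac13(z+R)$, where $R=\frac{13}{12}p^2+\frac5{12}p+\frac1{48}$. Then $(1-z)K(z)\le\frac1{12}(1+R)^2$. Substituting $p=\frac{1+y}2$ with $y\in[-1,1]$ gives $1+R=\frac1{48}(72+36y+13y^2)$, and
\[
\frac{(1-p)(1+R)^2}{12}=\frac3{32}-\frac{y^2\,(2016+2232y+767y^2+169y^3)}{55296}.
\]
The cubic equals $382$ at $y=-1$. Its derivative $2232+1534y+507y^2$ is positive on $[-1,1]$. So the cubic is positive there, and \eqref{eq:poly} follows.

\begin{description}
\item[(Case 1)] $1\le t\le2$. With $r=\frac{t-1}6$, we have
\[
\kappa_t=\E[q_\ell q_{\ell'}]+\frac a6+r\Bigl(\frac16-r\Bigr)\le K(b),
\]
and \eqref{eq:poly} applies.

\item[(Case 2)] $0\le t\le1$. Here $h_\ell(t)h_{\ell'}(3-t)=tq_\ell\bigl(1-t(\frac56-q_{\ell'})\bigr)$, so
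\[
\kappa_t\le at-D(b)\,t^2 .
\]
If $2D(b)\le a$, the right-hand side is nondecreasing on $[0,1]$. Then $\kappa_t\le a-D(b)\le K(b)$, and \eqref{eq:poly} applies.

Suppose instead that $2D(b)>a$. We use $\kappa_t\le a^2/(4D(b))$. Write $D(z)=\frac13(B-z)$, where
\[
1-B=(1-p)\Bigl(1-\frac{13}{12}p\Bigr)\ge0 .
\]
Then $(1-z)/D(z)$ is nondecreasing for $z<B$. Choose $z\in(b,B)$ with $D(z)=a/2$. We obtain
\[
(1-b)\,\kappa_t\le(1-z)\,\frac{a^2}{4D(z)}=(1-z)\bigl(a-D(z)\bigr)\le(1-z)K(z),
\]
and \eqref{eq:poly} applies once more.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clause}]
The second term of the bound covers the event that $\sigma$ or $\sigma'$ violates $C$. If both satisfy $C$ and $(\sigma,\sigma')\notin\mathcal D$, then they share a true literal, and $\pi_t$ satisfies $C$.

Let $(\sigma,\sigma')\in\mathcal D$. For $\pi_t$ to violate $C$, the variable of $\ell$ must have changed, and the variable of $\ell'$ must not have changed. Given $\tau$, this has probability $h_\ell(t)(1-h_{\bar\ell'}(t))$, which equals $h_\ell(t)h_{\ell'}(3-t)$ by \eqref{eq:sym}. The set $\mathcal D$ is invariant under swapping $\sigma$ and $\sigma'$. So the pairs in $\mathcal D$ contribute at most
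\[
\sum_{\mathcal D}\mu(\sigma)\mu(\sigma')\,\kappa_t(\ell,\ell')
\le\frac3{32}\sum_{\mathcal D}\frac{\mu(\sigma)\mu(\sigma')}{1-p_{\ell\ell'}}\cdot\frac12\Bigl(\frac1{1-p_\ell}+\frac1{1-p_{\ell'}}\Bigr)
\le\frac3{32}.
\]
The first inequality uses Claim~\ref{clm:pair} and the convexity of $\frac1{1-p}$. The second uses the same invariance and Claim~\ref{clm:kraft}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pin}}

Let $r=\lceil w/\delta^2\rceil$ and $N=2^{\lceil w/\delta\rceil+wr+1}$. At most $w/\delta$ variables occur in at least a $\delta$-fraction of the clauses. So at least $2^{wr+1}$ of the given assignments agree on all these variables. Let $X$ be uniform over those assignments, and let $X_C$ be its restriction to $C$. For any clauses $C,C_1,\dots,C_r$, the chain rule for mutual information, in nats, gives
\[
\sum_{j=0}^{r-1}I\bigl(X_C;X_{C_{j+1}}\mid X_{C_1},\dots,X_{C_j}\bigr)\le w .
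\]
Averaging over independent random clauses, we find $j<r$ and fixed $C_1,\dots,C_j$ such that
\[
\E_{C,C'}\,I\bigl(X_C;X_{C'}\mid X_{C_1},\dots,X_{C_j}\bigr)\le\delta^2 .
\]
The conditioning splits the assignments into at most $2^{wr}$ cells. Cells of size $1$ have total probability at most $\frac12$. Hence some cell of size at least $2$ has average mutual information at most $2\delta^2$. This cell satisfies (i). It satisfies (ii) by Pinsker's inequality $d_{\mathrm{TV}}\le\sqrt{I/2}$ and Jensen's inequality.\qed

\section{Linear-length $\bigl(1-\frac1{k+c}\bigr)$-factor Approximation for $c<\frac{32}3$}\label{sec:short}

We now prove Theorem~\ref{intro:short}.

\begin{theorem}\label{thm:short}
For every real $c\in(0,\frac{32}3)$, there is an integer $k_0$ such that the following holds for every $k\ge k_0$. Every instance $(\varphi,\as,\at)$ of \MM{} has a reconfiguration sequence of length $O_{k,c}(n)$ and value at least
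\[
\Bigl(1-\frac1{k+c}\Bigr)\cdot\opt_\varphi(\as\leftrightsquigarrow\at).
\]
In particular, \Gap{1-\frac1{k+c}}{E$k$} is in $\NP$.
\end{theorem}

\subsection{Outline of the Proof of Theorem~\ref{thm:short}}

The following definitions apply to any $c>0$. Give an E$k$-CNF formula $\varphi$ the total weight $W=k+c$, and put
\[
\gamma=\frac1{24(c+2)},\qquad\zeta=\frac1{k^2},\qquad f=\Bigl(1-\frac\gamma8\Bigr)\frac k2 .
\]
A clause is \emph{weak} for an assignment if fewer than $f$ of its literals are true. An assignment is \emph{central} if its weak clauses weigh at most $\zeta$. Given a budget $\theta\in[1,2]$, an assignment is \emph{free} if it is joined to a central one by a sequence of length at most $2n$ and cost at most $\theta$.

Let $H$ be the set of variables that occur in clauses of total weight at least $3\gamma W$. For a satisfying assignment $\alpha$, the \emph{residual formula} $\varphi_\alpha$ is obtained by fixing the variables of $H$ as in $\alpha$, and deleting the satisfied clauses and the false literals. It is a $k$-CNF formula that depends only on $\alpha|_H$. Let $W_\alpha$ be the weight of its clauses. Every $\beta$ that agrees with $\alpha$ on $H$ satisfies
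\begin{equation}\label{eq:res}
u(\beta)=W_\alpha\bigl(1-\val_{\varphi_\alpha}(\beta)\bigr).
\end{equation}
If $\varphi_\alpha$ is empty, all such $\beta$ have cost $0$ and are joined by irredundant sequences of cost $0$. We omit this trivial case below.

\begin{lemma}\label{lem:structure}
For every $c>0$ and all sufficiently large $k$, the following hold for every E$k$-CNF formula and every $\theta\in[1,2]$.
\begin{enumerate}
\item[(a)] Any two free assignments are joined by a sequence of length at most $6n$ and cost at most $\theta$.
\item[(b)] If $x\in H$ and both $\alpha$ and $\alpha^x$ have cost at most $\theta-\zeta$, then $\alpha$ is free.
\item[(c)] If a satisfying assignment $\alpha$ is not free, then $\theta\le1+\frac{c+1}k$ and $W_\alpha\le c+\frac1k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Fix $\varepsilon>0$ with $(\frac3{32}+\varepsilon)c<1$. Let $\vec\alpha$ be an optimal sequence, and let $\eta$ be its cost. Since
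\[
\Bigl(1-\frac1W\Bigr)\Bigl(1-\frac\eta W\Bigr)=1-\frac{1+\eta(1-1/W)}W,
\]
it suffices to find a short sequence of cost at most $\theta=\min\{2,\,1+\eta(1-1/W)\}$. If both endpoints are free, Lemma~\ref{lem:structure}(a) provides one.

Suppose that $\alpha=\as$ is not free. By Lemma~\ref{lem:structure}(c), for large $k$ we have $\theta<2$ and hence $\eta\le2(c+1)/k\le\theta-\zeta$. Take the longest prefix of $\vec\alpha$ that agrees with $\alpha$ on $H$, and let $\alpha'$ be its last member. Either $\alpha'=\at$, or the next step flips a variable of $H$. In the latter case $\alpha'$ is free, by Lemma~\ref{lem:structure}(b).

By \eqref{eq:res}, the prefix has value at least $1-\eta/W_\alpha$ for $\varphi_\alpha$. Theorem~\ref{thm:cnf}(b) replaces it by a sequence that keeps $H$ fixed, has length at most $2N(k,\varepsilon)\,n$, and has cost at most
\[
\Bigl(\frac3{32}+\varepsilon\Bigr)W_\alpha+2\eta\le\Bigl(\frac3{32}+\varepsilon\Bigr)\Bigl(c+\frac1k\Bigr)+\frac{4(c+1)}k\le1
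\]
for large $k$.

The same argument applies to $\at$ and the reverse of $\vec\alpha$. So each endpoint is free, or has a short sequence of cost at most $1$ to the other endpoint or to a free assignment. Lemma~\ref{lem:structure}(a) joins the pieces. The total length is at most $(4N(k,\varepsilon)+6)\,n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}

Throughout, $k$ is sufficiently large in terms of $c$. Let $\mathcal R(\alpha,\rho)$ be the set of clauses that have no literal true under both $\alpha$ and $\rho$. These are the only clauses that an irredundant sequence from $\alpha$ to $\rho$ can violate.

\subsubsection{Reaching a Central Assignment}

\begin{claim}\label{clm:greedy}
Let $\alpha,\rho$ be assignments and let $\theta'\geq 0$. Let $\mathcal R$ be a set of clauses, none of which is weak for $\rho$, with $\wt(\mathcal R)\le f\theta'$. If $\alpha$ violates weight at most $\theta'$ in $\mathcal R$, then so does every member of some irredundant sequence from $\alpha$ to $\rho$.
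\end{claim}

\begin{proof}
Let $T\neq\emptyset$ be the set of variables on which the current assignment differs from $\rho$. Let $A\le\theta'$ be the weight currently violated in $\mathcal R$. We show that some variable of $T$ can be flipped without exceeding $\theta'$.

If $|T|<f$, every clause of $\mathcal R$ has a true literal outside $T$, so any variable works. Let $|T|\ge f$. Flipping $x\in T$ changes $A$ to $A-a_x+d_x$. Here $a_x$ is the weight of the violated clauses of $\mathcal R$ that contain $x$, and $d_x$ is the weight of the clauses of $\mathcal R$ whose only true literal is on $x$. Each violated clause of $\mathcal R$ has at least $f$ variables in $T$, so $\sum_{x\in T}a_x\ge fA$. Also $\sum_{x\in T}d_x\le\wt(\mathcal R)\le f\theta'$. The average of $A-a_x+d_x$ over $x\in T$ is therefore at most
\[
A+\frac f{|T|}(\theta'-A)\le\theta'.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:free}
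Suppose that $u(\alpha)\le\theta-\zeta$, and that the clauses with at least two true literals under $\alpha$ weigh at least $\gamma W$. Then an irredundant sequence of cost at most $\theta$ joins $\alpha$ to a central assignment.
\end{claim}

\begin{proof}
Let $\rho$ be uniformly random, and let $\mathcal B$ be its set of weak clauses. A clause with $j$ true literals under $\alpha$ lies in $\mathcal R(\alpha,\rho)$ with probability $2^{-j}$. Hence
\[
\E\,\wt(\mathcal R(\alpha,\rho))\le2+\Bigl(1-\frac\gamma2\Bigr)\frac W2 .
\]
Hoeffding's inequality gives $\E\,\wt(\mathcal B)\le We^{-\gamma^2k/128}$. It follows that
\[
\E\Bigl[\frac{\wt(\mathcal R(\alpha,\rho))}{f(\theta-\zeta)}+\frac{\wt(\mathcal B)}\zeta\Bigr]\le\frac{1-\gamma/2}{1-\gamma/8}+o(1)<1,
\]
where $o(1)$ depends only on $c$ and $k$ and vanishes as $k\to\infty$. Fix $\rho$ for which both fractions in the bracket are at most $1$. This $\rho$ is central. Apply Claim~\ref{clm:greedy} to $\mathcal R(\alpha,\rho)\setminus\mathcal B$ with $\theta'=\theta-\zeta$. The clauses of $\mathcal B$ add at most $\zeta$ to the cost.
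\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}(a)]
Let $\rho_1,\rho_2$ be central, and let $\rho$ be uniformly random. The expectation of $\wt(\mathcal R(\rho_1,\rho))+\wt(\mathcal R(\rho_2,\rho))$ is at most $2(\zeta+W2^{-f})\le1$. So for some $\rho$, irredundant sequences from $\rho_1$ to $\rho$ and from $\rho$ to $\rho_2$ have cost at most $1$. Adding the two sequences from the definition of free gives length at most $6n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}(b)]
Consider the clauses that contain $x$ and are satisfied by both $\alpha$ and $\alpha^x$. They weigh at least $3\gamma W-4\ge2\gamma W$. Each has a true literal on a variable other than $x$, so it has two true literals under $\alpha$ or under $\alpha^x$. Thus Claim~\ref{clm:free} applies to one of these two assignments. In either case $\alpha$ is free.
\end{proof}

\subsubsection{Counting the Locked Variables}

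Let $\alpha$ be a satisfying assignment that is not free. By part (b),
\begin{equation}\label{eq:lock}
u(\alpha^x)>\theta-\zeta\qquad\text{for every }x\in H.
\end{equation}

\begin{claim}\label{clm:locks}
It holds that $|H|\ge k$.
\end{claim}

\begin{proof}
Suppose that $r=k-|H|\ge1$. Charge each clause to the variable of one of its true literals, and let $e_x$ be the weight charged to $x$. For every set $T$ of variables, $u(\alpha^T)\le\sum_{x\in T}e_x$. By \eqref{eq:lock},
\[
\sum_{x\notin H}e_x\le W-|H|(1-\zeta)\le r+c+1\le(c+2)\,r .
\]

We grow a set $T$ of variables outside $H$, starting from the empty set. Say that a clause is \emph{hit} if it contains a variable of $T$. We stop as soon as the hit clauses weigh at least $3\gamma W$. Before that, the clauses that are not hit weigh at least $W/2$, and each has at least $r$ variables outside $H\cup T$. Let $g_x$ be the weight of those among them that contain $x$. Then $\sum_{x\notin H\cup T}g_x\ge rW/2$. So some $x\notin H\cup T$ satisfies
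\[
g_x>0\qquad\text{and}\qquad e_x\le\frac{2(c+2)}W\,g_x ,
\]
and we add it to $T$.

Since $x\notin H$, each step hits additional weight less than $3\gamma W$. When we stop, the hit weight is less than $6\gamma W$. Consequently $\sum_{x\in T}e_x\le12\gamma(c+2)=\frac12$, and any irredundant sequence from $\alpha$ to $\alpha^T$ has cost at most $\frac12$.

The hit clauses that are charged outside $T$ weigh at least $3\gamma W-\frac12\ge2\gamma W$. Each of them has a true literal outside $T$ and another literal on a variable of $T$. So it has two true literals under $\alpha$ or under $\alpha^T$. Claim~\ref{clm:free} therefore applies to one of these two assignments. This makes $\alpha$ free, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}(c)]
The clauses violated by $\alpha^x$ are those whose only true literal under $\alpha$ is on $x$. For distinct $x\in H$, these sets of clauses are disjoint, and none of their clauses survives in $\varphi_\alpha$. By \eqref{eq:lock} and Claim~\ref{clm:locks},
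\[
0\le W_\alpha\le k+c-k(\theta-\zeta).
\]
Both conclusions follow, since $\theta\ge1$ and $k\zeta=\frac1k$.
\end{proof}

\section{Hardness of $\bigl(1-\frac1{k+c}\bigr)$-factor Approximation}\label{sec:hard}

Both reductions use $k$ new variables $y=(y_1,\dots,y_k)$ and the Horn clauses
\[
L_i=\bar y_i\vee\bigvee_{j\ne i}y_j\qquad(1\le i\le k).
\]
The clause $L_i$ is violated only when $y$ is the $i$th unit vector. We describe the formulas with fixed rational weights, which are realized by repeating clauses.

\subsection{$\PSPACE$-hardness for $c>c_0$}

\begin{theorem}\label{thm:pspace}
Let $c_0$ be as in Theorem~\ref{thm:pcrp}. For all $c>c_0$ and $k\ge3$, \Gap{1-\frac1{k+c}}{E$k$} is $\PSPACE$-hard.
\end{theorem}

\noindent
The theorem follows from Theorem~\ref{thm:pcrp} and the next lemma, applied with $c'=c_0$.

\begin{lemma}\label{lem:lift}
Fix $k\ge3$ and a rational $c'>1$. From a $k$-CNF formula $\psi$, one can construct in polynomial time an E$k$-CNF formula $\varphi$ with the following properties. If $\alpha,\beta$ satisfy $\psi$, then $\alpha0^k,\beta0^k$ satisfy $\varphi$, and:
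\begin{itemize}
\item \textup{(Completeness)} If $\opt_\psi(\alpha\leftrightsquigarrow\beta)=1$, then $\opt_\varphi(\alpha0^k\leftrightsquigarrow\beta0^k)=1$.
\item \textup{(Soundness)} If $\opt_\psi(\alpha\leftrightsquigarrow\beta)\le1-\frac1{c'}$, then $\opt_\varphi(\alpha0^k\leftrightsquigarrow\beta0^k)\le1-\frac1{k+c'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Include $L_1,\dots,L_k$ with weight $1$ each. For each clause $C$ of $\psi$, include $C\vee y_1\vee\dots\vee y_{k-|C|}$, and spread a total weight of $c'$ evenly over these clauses. While $y=0^k$, the cost is $c'(1-\val_\psi)$. This gives completeness, and it gives soundness for sequences that never change $y$. Any other sequence violates some $L_i$ at its first change of $y$, and so has cost at least $1$.
\end{proof}

\subsection{$\NP$-hardness for $c>7$}

\begin{theorem}\label{thm:np}
For all $c>7$ and $k\ge4$, \Gap{1-\frac1{k+c}}{E$k$} is $\NP$-hard.
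\end{theorem}

\begin{proof}
Choose a rational $c'\in(7,c)$. By Theorem~\ref{thm:hastad}, it is $\NP$-hard to decide whether an E$3$-CNF formula $\psi$ over variables $x$ is satisfiable, or every assignment violates at least a $\frac1{c'+1}$-fraction of its clauses.

Include $L_1,\dots,L_{k-1}$ with weight $1$ each. For each clause $C$ of $\psi$, include
\[
C\vee\bar y_k\vee y_1\vee\dots\vee y_{k-4},
\]
and spread a total weight of $c'+1$ evenly over these clauses. The whole formula has weight $k+c'$. Let $\as$ set all variables to $0$, and let $\at$ set only $y_1$ and $y_2$ to $1$. Both are satisfying.

For completeness, move $x$ to a satisfying assignment of $\psi$, flip $y_k,y_1,y_2,y_k$ in this order, and move $x$ back to zero. No clause is ever violated.

For soundness, consider the first change of $y$ in any sequence. If it flips $y_i$ with $i<k$, then $L_i$ is violated. If it flips $y_k$, then the clauses coming from $\psi$ contribute cost at least $1$. So the optimum is at most $1-\frac1{k+c'}<1-\frac1{k+c}$.
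\end{proof}

\noindent
Theorems~\ref{thm:short}, \ref{thm:pspace}, and~\ref{thm:np} together give Corollary~\ref{intro:phases}.

\section{Sharp Thresholds}\label{sec:sharp}

\subsection{Membership in $\NP$}

Let $c^*$ be the supremum of the reals $c>1$ such that \Gap{1-1/c}{$w$} is in $\NP$ for every $w$. This property is preserved when $c$ decreases. Theorem~\ref{thm:cnf} gives $c^*\ge\frac{32}3$. Theorem~\ref{thm:pcrp} gives $c^*\le c_0$, unless $\NP=\PSPACE$.

\begin{theorem}\label{thm:sharp}
Fix $c>0$. For all sufficiently large $k$, \Gap{1-\frac1{k+c}}{E$k$} is in $\NP$ if $c<c^*$, and is not in $\NP$ if $c>c^*$.
\end{theorem}

\begin{proof}
Suppose that $c>c^*$, and choose a rational $c'\in(c^*,c)$. For some $w$, \Gap{1-1/c'}{$w$} is not in $\NP$. Lemma~\ref{lem:lift} reduces it to our problem for every $k\ge\max\{w,3\}$.

Suppose that $c<c^*$. Increasing $c$ slightly, we may assume that it is rational. Choose a rational $c'>1$ with $c<c'<c^*$. Use the notation of Section~\ref{sec:short} with $\theta=1$. A certificate is a chain of at most three links from $\as$ to $\at$. A link from $\alpha$ to $\beta$ is one of the following:
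\begin{itemize}
\item an explicit sequence of length at most $6n$ and cost at most $1$;
\item a certificate for $(\varphi_\alpha,\alpha,\beta)$ as an instance of \Gap{1-1/c'}{$k$}, where $\alpha,\beta$ satisfy $\varphi$ and agree on $H$, and $W_\alpha\le c'$.
\end{itemize}
All these conditions can be checked in polynomial time. If a link of the second kind is accepted, then $\opt_{\varphi_\alpha}(\alpha\leftrightsquigarrow\beta)\ge1-1/c'$. By \eqref{eq:res}, $\alpha$ and $\beta$ are then joined at cost at most $1$. So no instance of optimum less than $1-\frac1{k+c}$ is accepted.

Now let the optimum be $1$. If an endpoint $\alpha$ is not free, then $W_\alpha\le c+\frac1k\le c'$ by Lemma~\ref{lem:structure}(c). Follow an optimal sequence from $\alpha$ for as long as it keeps $H$ fixed. By Lemma~\ref{lem:structure}(b), this leads to the other endpoint or to a free assignment, so it yields a link of the second kind. Lemma~\ref{lem:structure}(a) supplies the link between two free assignments.
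\end{proof}

\subsection{The Number of Clusters}

\begin{theorem}\label{thm:clusters}
The following hold.
\begin{enumerate}
\item[(a)] If $s<\frac{29}{32}$, every $w$-CNF formula has $O_{w,s}(1)$ $s$-clusters. If $s>\frac{29}{32}$, there are E$3$-CNF formulas with arbitrarily many $s$-clusters.
\item[(b)] Let $s=1-\frac1{k+c}$. If $0<c<\frac{32}3$ and $k$ is sufficiently large, every E$k$-CNF formula has $O_{k,c}(1)$ $s$-clusters. If $c>\frac{32}3$ and $k\ge3$, there are E$k$-CNF formulas with arbitrarily many $s$-clusters.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove the upper bounds. In (a), apply Theorem~\ref{thm:cnf}(a) with $\eta=0$.

In (b), take $\theta=1$ and fix $\varepsilon>0$ with $(\frac3{32}+\varepsilon)c<1$. The free satisfying assignments lie in a single cluster. Group the others by their restriction to $H$. Since $|H|\le k/(3\gamma)$, there are $O_{k,c}(1)$ groups. Within a group, the residual formula is the same and weighs at most $c+\frac1k$. By Theorem~\ref{thm:cnf}(a) and \eqref{eq:res}, some two of any $N(k,\varepsilon)$ members are joined at cost at most $(\frac3{32}+\varepsilon)(c+\frac1k)\le1$. So each group meets fewer than $N(k,\varepsilon)$ clusters.

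We now prove the lower bounds. For $d\ge2$, let $\psi_d$ have a variable $x_a$ for each nonzero $a\in\mathbb F_2^d$. For each ordered pair of distinct nonzero vectors $a,b$, include the four clauses that express
\[
x_a\oplus x_b\oplus x_{a+b}=0 .
\]
The $2^d$ linear functions satisfy $\psi_d$, and any two of them differ on $2^{d-1}$ variables. A sequence from one linear function $\alpha$ to another therefore contains some $\alpha^T$ with $|T|=2^{d-2}$.

Put $p=2^{d-2}/(2^d-1)$. In a random equation, each variable lies in $T$ with probability $p$. Any two of its variables form a uniformly random pair of distinct variables, so both lie in $T$ with probability at most $p^2$. Hence exactly one of the three lies in $T$ with probability at least $3p-6p^2$. In that case $\alpha^T$ violates one of the four clauses of the equation. Thus
\[
\val_{\psi_d}(\alpha^T)\le1-\frac{3p-6p^2}4\longrightarrow\frac{29}{32}\qquad(d\to\infty).
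\]
For $s>\frac{29}{32}$ and large $d$, the $2^d$ linear functions lie in distinct $s$-clusters. This proves (a). For (b), choose a rational $c'\in(\frac{32}3,c)$ and apply Lemma~\ref{lem:lift} to $\psi_d$ for large $d$.
\end{proof}

\end{document}
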